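\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}
\title[Bridges and gates]{Bridges for planar compacta and gates for planar
homotopies: short proofs of two theorems of Fabel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A minimal spanning tree construction shows that a nonseparating planar
compactum becomes a cellular continuum after the addition of a null sequence of
noncrossing straight segments.

Nearest point projection in a pair of trees shows that the based homotopy class
of a map from a Peano continuum into a planar set is determined by its effect
on the fundamental group. The two proofs are elementary and independent of each
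other.
\end{abstract}

\maketitle

\section{Introduction}

A planar set need not have a universal cover, and so the usual ways of building
a homotopy from algebraic data are not available in it.

Nevertheless Fabel \cite{Fabel} showed that based maps $f,g$ from a planar
Peano continuum into an arbitrary planar set are homotopic whenever
$f_{\ast}=g_{\ast}$ on fundamental groups. His route passes through a second
theorem: a planar compactum with connected complement can be enlarged to a
nonseparating continuum by a null sequence of arcs with disjoint interiors. We
give short proofs of both results. In Theorem \ref{embed} the arcs are straight
segments, and in Theorem \ref{homot} the domain is any Peano continuum.

The closest earlier work on Theorem \ref{homot} is that of Kent \cite{Kent},
who proved it in this generality. (He also treats free homotopies and one
dimensional targets, which we do not.) Kent moves $f(x)$ to $g(x)$ along a path
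of least total oscillation, in the sense of Cannon, Conner and Zastrow
\cite{CCZ}. Most of his work lies in showing that such paths exist, are unique,
and vary continuously. This draws on reduced paths in one dimensional spaces
and on the $\pi_{1}$-injectivity theorems of \cite{CC} and \cite{FZ}. Fabel's
proof instead cuts the domain into disks and invokes the asphericity of planar
sets \cite{CCZ}.

Our proof uses none of these results, and asphericity comes out as Corollary
\ref{asph}. The tools are the ordinary universal cover of a finite union of
squares and the Arzel\`{a}--Ascoli theorem. Surround the images of $f$ and $g$
by a union $P$ of small squares. In the universal cover of $P$, let a continuum
$K$ grow from a point over $f(x)$ until it reaches the corresponding point $v$
over $g(x)$. At each moment exactly one maximal vertical segment and one
maximal horizontal segment touch $K$ and block all access to $K$ from $v$.
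These two segments cross, and the crossing point traces the homotopy. A single
observation (Lemma \ref{compare}) shows that the segments are unique, that they
cross, and that the homotopy has a modulus of continuity independent of $P$.
Then we let the squares shrink.

Collapsing the vertical segments of a planar set to get a one dimensional space
is a device of \cite{CCZ} and \cite{CC}, also used in \cite{Kent}; see
\cite{Fischer} for a related method. The word \emph{gate} comes from
\cite{DS}, and taking gates one coordinate at a time is familiar from the
theory of $CAT(0)$ cube complexes. What we add is the use of gates of a growing
continuum in place of shortest paths.

Theorem \ref{embed} has precursors in \cite{BMO} and \cite[Theorem 2.5.2]{CC},
where the nondegenerate components form a null sequence of Peano continua. For
general compacta, Fabel builds each arc from infinitely many perturbed
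geodesics in nested PL disks. We run Prim's spanning tree algorithm \cite{Prim}
on the compactum itself, one scale at a time. No perturbation is needed, for
the same classical reason that the minimal spanning tree of a finite planar set
has no crossings: it lies in the Gabriel graph \cite{MS}.

\section{Definitions and notation}

A \textbf{continuum} is a nonempty compact connected metrizable space, and a
\textbf{Peano continuum} is a locally path connected continuum. A planar
continuum with connected complement is called \textbf{cellular}. A finite or
infinite sequence of sets is \textbf{null} if for each $\varepsilon>0$ only
finitely many terms have diameter greater than $\varepsilon$. The
\textbf{interior} of a segment is the segment without its endpoints.

The reverse of a path $\alpha$ is $\overline{\alpha}$, and $\alpha\ast\beta$ is
$\alpha$ followed by $\beta$. Homotopies of based maps keep the base point
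fixed.

A metric space is \textbf{geodesic} if any two points are joined by a path
whose length is their distance. The completion of a totally bounded path metric
space is compact and geodesic \cite[Chapter I.3]{BH}.

A compact set $A\subset\mathbb{R}^{2}$ \textbf{separates} two points
$y,z\notin A$ if they lie in different components of
$\mathbb{R}^{2}\setminus A$. We use \textbf{Janiszewski's theorem}
\cite[Chapter V]{Newman}: if $A,B\subset\mathbb{R}^{2}\setminus\{y,z\}$ are
compact, $A\cap B$ is connected, and neither $A$ nor $B$ separates $y$ from
$z$, then $A\cup B$ does not separate $y$ from $z$.

\section{Connecting clusters with straight segments}\label{bridges}

Throughout this section $X\subset\mathbb{R}^{2}$ is compact and nonempty. We
first single out a family of segments that never cross, and then select from it
enough segments to connect $X$ at every scale.

\begin{definition}
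Suppose $A$ is a nonempty proper subset of $X$ that is open and closed in $X$.
A shortest segment from $A$ to $X\setminus A$ is called a \textbf{bridge}.
\end{definition}

By compactness every such $A$ gives at least one bridge. The ends of a bridge
lie in different components of $X$.

\begin{lemma}\label{nocross}
The interior of a bridge misses $X$ and misses every other bridge.
\end{lemma}

\begin{proof}
Let $[a,b]$ be a bridge from $A$ to $X\setminus A$. A point $c\neq a,b$ of the
closed round disk with diameter $[a,b]$ is at distance less than $|a-b|$ from
both $a$ and $b$, so it belongs to neither $A$ nor $X\setminus A$. Thus this
disk meets $X$ only in $a$ and $b$. In particular the interior of $[a,b]$
misses $X$.

Suppose two distinct bridges share an interior point. They are not collinear,
for then an end of one would be interior to the other. So they are the
diagonals of a convex quadrilateral with vertices in $X$. Some vertex has angle
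at least $\pi/2$, and hence lies in the closed disk whose diameter is the
bridge joining its two neighbors. This contradicts the first paragraph.
\end{proof}

Fix $\lambda_{0}>\diam X$ and let $\lambda_{k}=2^{-k}\lambda_{0}$. Two points
of $X$ belong to the same \textbf{$k$-cluster} if they are joined by a finite
chain of points of $X$ with steps shorter than $\lambda_{k}$. The $k$-clusters
partition $X$ into relatively open sets, so they are compact and finite in
number. The only $0$-cluster is $X$, and each $k$-cluster is a union of
$(k+1)$-clusters.

\begin{lemma}\label{prim}
The $(k+1)$-clusters in a $k$-cluster $C$ can be listed as
$C_{1},\dots,C_{m}$ so that for each $j<m$ there is a bridge $\beta_{j}$,
shorter than $\lambda_{k}$, with one end in $C_{1}\cup\dots\cup C_{j}$ and the
other in $C_{j+1}$.
\end{lemma}

\begin{proof}
Choose $C_{1}$ arbitrarily. If $A=C_{1}\cup\dots\cup C_{j}$ is not all of $C$,
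then some chain with steps shorter than $\lambda_{k}$ leaves $A$, so
$\dist(A,X\setminus A)<\lambda_{k}$. A bridge $\beta_{j}$ from $A$ to
$X\setminus A$ is therefore shorter than $\lambda_{k}$ and ends in
$C\setminus A$. Let $C_{j+1}$ be the $(k+1)$-cluster in which it ends.
\end{proof}

\section{Ingredients for the proof of Theorem \ref{homot}}

\subsection{Replacing a Peano continuum by a geodesic space}

Time in our homotopy will be measured by the length of paths in the domain.
Every Peano continuum has a geodesic metric \cite{Bing,Moise}, but the
following easier fact is enough. The graph in its proof is a variant of the
hyperbolic filling of \cite{BP}.

\begin{lemma}\label{geod}
Suppose $X$ is a Peano continuum. There are a compact geodesic space $Q$ and
maps $s:X\to Q$ and $r:Q\to X$ with $rs=\mathrm{id}_{X}$.
\end{lemma}

\begin{proof}
Give $X$ a metric $d\leq1$. Since $X$ is compact, connected and locally path
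connected, there are numbers $1=\delta_{0}>\delta_{1}>\cdots$ tending to $0$
such that points at distance at most $3\delta_{k}$ are joined by a path of
diameter at most $2^{-k}$. Choose finite sets
$N_{0}\subset N_{1}\subset\cdots$ in $X$ with every point of $X$ within
$\delta_{k}$ of $N_{k}$.

Form a graph $\Gamma$ with vertex set $\bigcup N_{k}$ as follows. For each
$k\geq0$ and each pair of distinct points $a,b\in N_{k+1}$ with
$d(a,b)\leq3\delta_{k}$, attach an edge of length $2^{-k}$ from $a$ to $b$. Let
$r:\Gamma\to X$ fix the vertices and map this edge along a path of diameter at
most $2^{-k}$. Let $\rho$ be the path metric of $\Gamma$. On vertices
$d\leq\rho$.

Any two points of $N_{1}$ are adjacent, and each point of $N_{k+1}$ is within
$\rho$-distance $2^{-k}$ of $N_{k}$. So $\Gamma$ is connected and every vertex
is within $2^{1-k}$ of $N_{k}$. As there are only finitely many edges of each
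length, $\Gamma$ is totally bounded. For the same reason, given
$\varepsilon>0$ there is $\delta\in(0,\varepsilon)$ such that every subinterval
of an edge of length less than $\delta$ has $r$-image of diameter at most
$\varepsilon$. An arc in $\Gamma$ shorter than $\delta$ consists of at most two
such subintervals and at most one edge path, so $r$ sends its ends to within
$3\varepsilon$ of each other. Thus $r$ is uniformly continuous. It extends to
the completion $Q$ of $\Gamma$, which is compact and geodesic.

For each $x\in X$ choose $x_{k}\in N_{k}$ with $d(x,x_{k})\leq\delta_{k}$. Then
$\rho(x_{k},x_{k+1})\leq2^{-k}$, so $(x_{k})$ converges in $Q$ to a point
$s(x)$, with $\rho(s(x),x_{k})\leq2^{1-k}$ and $rs(x)=x$. If
$d(x,y)\leq\delta_{k}$ then $d(x_{k},y_{k})\leq3\delta_{k}$, whence
$\rho(x_{k},y_{k})\leq2^{-k}$ and $\rho(s(x),s(y))\leq5\cdot2^{-k}$. So $s$ is
continuous.
\end{proof}

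\subsection{Finding and comparing gates}\label{gates}

Suppose $P\subset\mathbb{R}^{2}$ is a connected union of finitely many closed
squares of a grid parallel to the axes. Let $\tau:\widetilde{P}\to P$ be its
universal cover. Our aim is to attach a point of $P$ to each pair consisting of
a continuum in $\widetilde{P}$ and a point of $\widetilde{P}$, with an estimate
that does not involve $P$.

A vertical (horizontal) \textbf{leaf} is a component of $\tau^{-1}(P\cap\ell)$,
where $\ell$ is a vertical (horizontal) line. Each leaf is a homeomorphic lift
of a compact segment. A path $\eta$ in $\widetilde{P}$ is
\textbf{$\varepsilon$-small} if the image of $\tau\eta$ has Euclidean diameter
at most $\varepsilon$.

\begin{definition}
Suppose $K\subset\widetilde{P}$ is a continuum and $v\in\widetilde{P}$. A
\textbf{gate} of $(K,v)$ is a leaf that meets $K$ and meets every path from $v$
to $K$.
\end{definition}

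\begin{lemma}\label{exist}
Every pair $(K,v)$ has a vertical gate and a horizontal gate.
\end{lemma}

\begin{proof}
By symmetry we treat vertical leaves. The vertical grid lines cut $P$ into
columns, that is, maximal vertical stacks of squares. Each column is a
rectangle, so its preimage is a disjoint union of copies of it. Collapse each
vertical leaf to a point. The leaves over grid lines become the vertices of a
connected graph $T$, and the lifted columns become its edges. Let
$\psi:\widetilde{P}\to T$ be the collapsing map.

Since leaves are path connected, every closed edge path in $T$ is, up to
pauses, the image of a loop in $\widetilde{P}$, and is therefore inessential.
So $T$ is a tree. The compact connected set $\psi(K)\subset T$ has a point $a$
nearest to $\psi(v)$, and every path in the tree $T$ from $\psi(v)$ to
$\psi(K)$ passes through $a$. The leaf $\psi^{-1}(a)$ is a gate.
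\end{proof}

Call $(K,v)$ and $(K',v')$ \textbf{$\varepsilon$-close} if there are
$\varepsilon$-small paths joining $v$ to $v'$, each point of $K$ to $K'$, and
each point of $K'$ to $K$. In the next lemma the two gates need not be
parallel.

\begin{lemma}\label{compare}
Suppose $\varepsilon\geq0$, and $V$ and $V'$ are gates of $\varepsilon$-close
pairs $(K,v)$ and $(K',v')$ respectively. Then some $\varepsilon$-small path
meets both $V$ and $V'$.
\end{lemma}

\begin{proof}
Let $\eta$ be an $\varepsilon$-small path from $v$ to $v'$. We may assume that
$V\cap V'=\emptyset$ and that $\eta$ does not meet both gates. If $\eta$ meets
neither, prolong it until it first hits the closed set $V\cup V'$. In either
case we obtain a path connected set $A$ that contains $v$ and $v'$ and meets
exactly one of the two gates. By symmetry suppose it meets $V$.

Let $\beta$ be an $\varepsilon$-small path from a point of $V\cap K$ to $K'$.
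The set $A\cup V\cup\beta$ is path connected, contains $v'$, and meets $K'$.
Hence it meets the gate $V'$. Since $A$ and $V$ miss $V'$, the path $\beta$
meets $V'$ as well as $V$.
\end{proof}

A $0$-small path is constant. So Lemma \ref{compare} with $\varepsilon=0$ says
that any two gates of the same pair intersect. Hence $(K,v)$ has exactly one
vertical gate and exactly one horizontal gate, and these two meet. Define
\[
G(K,v)\in P
\]
to be the single point in which their images under $\tau$ meet.

\begin{lemma}\label{G}
The function $G$ has the following properties.
\begin{enumerate}
\item $G(hK,hv)=G(K,v)$ for every deck transformation $h$.
\item $G(\{u\},v)=\tau(u)$.
\item If $v\in K$ then $G(K,v)=\tau(v)$.
\item If $(K,v)$ and $(K',v')$ are $\varepsilon$-close then
$|G(K,v)-G(K',v')|\leq2\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Deck transformations carry gates to gates, which gives (1). In (2) both gates
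contain $u$. In (3) both gates meet the constant path at $v$. For (4), Lemma
\ref{compare} applied to the two vertical gates shows that the first
coordinates differ by at most $\varepsilon$. The horizontal gates do the same
for the second coordinates.
\end{proof}

\section{Main results}

\begin{theorem}\label{embed}
Suppose $X\subset\mathbb{R}^{2}$ is compact and nonempty. There is a null
sequence of straight segments $\alpha_{1},\alpha_{2},\dots$ with the following
properties.
\begin{enumerate}
\item The ends of each $\alpha_{i}$ lie in different components of $X$.
\item The interior of each $\alpha_{i}$ misses $X$ and all the other segments.
\item $Z=X\cup\bigcup_{i}\alpha_{i}$ is a continuum.
\item Each component of $\mathbb{R}^{2}\setminus X$ contains exactly one
component of $\mathbb{R}^{2}\setminus Z$.
\end{enumerate}
In particular $Z$ is cellular if $\mathbb{R}^{2}\setminus X$ is connected.
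\end{theorem}

\begin{proof}
For each $k\geq0$ apply Lemma \ref{prim} to every $k$-cluster, and say that the
resulting bridges have \emph{level} $k$. A bridge of level $k$ has its ends in
one $k$-cluster but in two different $(k+1)$-clusters, so no bridge has two
levels. There are finitely many bridges of level $k$, all shorter than
$\lambda_{k}$. Thus the selected bridges form a null sequence $(\alpha_{i})$.
Property (1) holds for all bridges, and (2) is Lemma \ref{nocross}.

The set $Z$ is compact, since the segments form a null sequence and each meets
$X$. Suppose $Z$ is the union of two disjoint nonempty compact sets, and choose
$n$ with $\lambda_{n}$ less than the distance between them. Each $n$-cluster
and each $\alpha_{i}$ lies wholly in one of the two sets. By induction on $n$,
the bridges of level less than $n$ link all the $n$-clusters together. So $X$,
and with it $Z$, lies in one of the two sets. This contradiction proves (3).

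The segments have total area zero, so no component of
$\mathbb{R}^{2}\setminus X$ is contained in $Z$. Let $y,z\notin Z$ be joined by
a path $\omega$ in $\mathbb{R}^{2}\setminus X$. For (4) it remains to show that
$Z$ does not separate $y$ from $z$.

For a $k$-cluster $C$, let $Z_{k}(C)$ be the union of $C$ and the bridges of
level at least $k$ with ends in $C$. For fixed $k$ these sets are compact, lie
within $\lambda_{k}$ of $X$, and are pairwise disjoint by (2). We show by
downward induction on $k$ that none of them separates $y$ from $z$. For large
$k$ they all miss $\omega$. For the inductive step, in the notation of Lemma
\ref{prim}, the set $Z_{k}(C)$ is the union of
\[
Z_{k+1}(C_{1}),\ \beta_{1},\ Z_{k+1}(C_{2}),\ \beta_{2},\ \dots,\
\beta_{m-1},\ Z_{k+1}(C_{m}).
\]
No term separates $y$ from $z$, and by (2) each term after the first meets the
union of its predecessors in exactly one point. By Janiszewski's theorem
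$Z_{k}(C)$ does not separate $y$ from $z$. Since $Z=Z_{0}(X)$, this proves (4).
\end{proof}

\begin{theorem}\label{homot}
Suppose $X$ is a Peano continuum, $Y$ is an arbitrary subset of
$\mathbb{R}^{2}$, and $f,g:(X,p)\to(Y,q)$ are maps. There is a homotopy from
$f$ to $g$ relative to $p$ if and only if
$f_{\ast}=g_{\ast}:\pi_{1}(X,p)\to\pi_{1}(Y,q)$.
\end{theorem}

\begin{proof}
Necessity is standard, so suppose $f_{\ast}=g_{\ast}$. With $Q,r,s$ as in Lemma
\ref{geod}, the maps $fr$ and $gr$ induce the same homomorphism on
$\pi_{1}(Q,s(p))$, and a based homotopy between them yields one from $f$ to $g$
on composing with $s$. So we may assume that $X$ is a compact geodesic space.
Fix $L>2\diam X$.

Glue $X$ to a second copy $X^{\#}$ at $p$, obtaining a compact geodesic space
$W$. Define $\phi:W\to Y$ to be $f$ on $X$ and $g$ on $X^{\#}$. For a path
$\gamma$ in $X$ let $\gamma^{\#}$ be its copy in $X^{\#}$. If $\gamma$ runs from
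$x$ to $p$, then $\phi$ carries $\gamma\ast\overline{\gamma^{\#}}$ to the path
$f\gamma\ast\overline{g\gamma}$ from $f(x)$ to $g(x)$. The homotopy class of
this path depends only on $x$. Indeed, if $\gamma_{1}$ and $\gamma_{2}$ are two
choices, then the hypothesis applied to the loop
$\overline{\gamma_{1}}\ast\gamma_{2}$ gives
$\overline{f\gamma_{1}}\ast f\gamma_{2}\simeq\overline{g\gamma_{1}}\ast
g\gamma_{2}$, and so
$f\gamma_{2}\ast\overline{g\gamma_{2}}\simeq
f\gamma_{1}\ast\overline{g\gamma_{1}}$.

\smallskip
\textbf{Step 1: Homotopies in unions of squares.}
Let $P_{n}$ be the union of those closed squares of the grid of mesh $2^{-n}$
that meet the continuum $\phi(W)$. Then $P_{n}$ is connected and contains
$\phi(W)$. We apply Section \ref{gates} to $P=P_{n}$.

If $\beta$ is a path in $W$ starting at $w$ and $u\in\tau^{-1}(\phi(w))$, write
$u\cdot\beta$ for the end of the lift of $\phi\beta$ that starts at $u$. Given
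$x\in X$ and $t\in[0,L]$, choose $u\in\tau^{-1}(f(x))$ and a path $\gamma$ in
$X$ from $x$ to $p$, and put
\begin{align*}
K&=\{u\cdot\beta:\ \beta\text{ is a path in }W\text{ from }x
\text{ of length at most }t\},\\
v&=u\cdot(\gamma\ast\overline{\gamma^{\#}}).
\end{align*}
The set $K$ is path connected, because it contains the whole lift of each such
$\phi\beta$. It is compact, because it is the image, under the continuous map
$\beta\mapsto u\cdot\beta$, of the compact space of $t$-Lipschitz paths
$[0,1]\to W$ starting at $x$. Define
\[
H_{n}(x,t)=G(K,v)\in P_{n}.
\]
We saw above that $v$ does not depend on $\gamma$. Changing $u$ moves $(K,v)$
by a deck transformation, so $H_{n}$ is well defined by Lemma \ref{G}(1).

If $t=0$ then $K=\{u\}$. If $t=L$ or $x=p$, then taking $\gamma$ to be a
shortest path shows that $v\in K$. By Lemma \ref{G}(2) and (3),
\begin{equation}\label{ends}
H_{n}(x,0)=f(x),\qquad H_{n}(x,L)=g(x),\qquad H_{n}(p,t)=q.
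\end{equation}

\smallskip
\textbf{Step 2: The functions $H_{n}$ are equicontinuous.}
Given $\varepsilon>0$, choose $\delta>0$ so that $\phi$ maps sets of diameter at
most $2\delta$ to sets of diameter at most $\varepsilon$. This choice does not
involve $n$. Suppose $x,x'\in X$ are joined by a path $\alpha$ in $X$ of length
at most $\delta$, and $|t-t'|\leq\delta$.

Choose $u$ over $f(x)$ and a path $\gamma'$ in $X$ from $x'$ to $p$. Form the
pair $(K,v)$ for $(x,t)$ using $u$ and $\gamma=\alpha\ast\gamma'$. Form the pair
$(K',v')$ for $(x',t')$ using $u'=u\cdot\alpha$ and $\gamma'$. Then
$v=v'\cdot\overline{\alpha^{\#}}$, so an $\varepsilon$-small path joins $v$ to
$v'$.

A point $u\cdot\beta$ of $K$ equals $u'\cdot(\overline{\alpha}\ast\beta)$, and
$\overline{\alpha}\ast\beta$ has length at most $t+\delta\leq t'+2\delta$. Split
this path into an initial part of length at most $t'$ and a final part of
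length at most $2\delta$. Apply $\phi$ and lift, starting at $u'$. The initial
part ends in $K'$, and the final part gives an $\varepsilon$-small path from
there to $u\cdot\beta$. Since $u=u'\cdot\overline{\alpha}$, the same argument
applies with $K$ and $K'$ exchanged.

Thus the two pairs are $\varepsilon$-close, and Lemma \ref{G}(4) gives
\[
|H_{n}(x,t)-H_{n}(x',t')|\leq2\varepsilon\qquad\text{for all }n.
\]

\smallskip
\textbf{Step 3: The limit.}
The values of $H_{n}$ lie within $2^{1-n}$ of the compact set $\phi(W)$. By the
Arzel\`{a}--Ascoli theorem a subsequence of $(H_{n})$ converges uniformly to a
continuous map $H:X\times[0,L]\to\phi(W)\subset Y$. By \eqref{ends}, $H$ is a
homotopy from $f$ to $g$ relative to $p$.
\end{proof}

Fabel's form of Whitehead's theorem follows just as in \cite{Fabel}, and we
also recover the planar theorem of \cite{CCZ}.

\begin{corollary}
Let $f:(X,p)\to(Y,q)$ be a map of planar Peano continua. If $f_{\ast}$ is an
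isomorphism of fundamental groups whose inverse is induced by a map
$g:(Y,q)\to(X,p)$, then $f$ is a homotopy equivalence.
\end{corollary}

\begin{proof}
Apply Theorem \ref{homot} to $gf$ and $\mathrm{id}_{X}$, and to $fg$ and
$\mathrm{id}_{Y}$.
\end{proof}

\begin{corollary}\label{asph}
If $q\in Y\subset\mathbb{R}^{2}$ and $n\geq2$, then $\pi_{n}(Y,q)=0$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{homot} with $X=S^{n}$ and $g$ constant.
\end{proof}

\end{document}
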